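\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fK}{\mathfrak K}

\title{Generalized Ricci solitons near Bismut flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all steady generalized Ricci solitons close to a compact Bismut flat manifold, in a fixed torsion class. They arise by tilting commuting parallel vector fields of one Bismut connection towards those of the other. This decides which infinitesimal deformations are integrable, and proves a geometric form of the Chaudhuri--Schwartz criterion. We also decide which Bismut flat metrics are local maxima of the generalized Perelman energy. On the three-sphere, the tilted solitons fill a whole connected component of the moduli space.
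\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ and a closed $3$-form $H$ on a compact connected manifold $M$ form a {\em steady generalized Ricci soliton}, or simply a {\em soliton}, if for some function $f$
\begin{equation}\label{eq: soliton}
\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\nabla f}H=0 .
\end{equation}
Solitons are the fixed points, up to diffeomorphisms, of the generalized Ricci flow, and the critical points of its energy $\lambda$ \cite{OSW,GS}. In physics, \eqref{eq: soliton} expresses the one-loop conformal invariance of a sigma model. The basic examples are the {\em Bismut flat} pairs $(g_0,H_0)$, for which the connections $\nabla^\pm=\nabla\pm\frac12g_0^{-1}H_0$ are flat. They include every compact Lie group with a bi-invariant metric and its Cartan $3$-form.

The moduli space of solitons is not understood even near these examples, because they are very degenerate. Lee \cite{Lee24} developed the deformation theory of \eqref{eq: soliton}. He proved that Bismut flat metrics are linearly stable and carry infinitesimal deformations of Lie-theoretic origin, and that on $S^3$ some of these are integrable while others are not. This leaves open which deformations are integrable in general, and what the nearby solitons are.

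Physics suggests an answer. Using conformal perturbation theory, Chaudhuri and Schwartz \cite{CS} argued that a current--current deformation of the Wess--Zumino--Witten model of a compact group is exactly marginal only when the currents involved commute (see also \cite{BW}). The backgrounds corresponding to commuting currents were constructed in \cite{HS,GK,FR}. On the mathematical side, non-flat solitons have been obtained through complex geometry, by Streets on Hopf surfaces and on $S^3$ \cite{Str}, and in \cite{ALL,PR} on $S^3\times S^3$. Zhang and Zhou \cite{ZZ} completed the classification of non-K\"ahler pluriclosed solitons on compact complex surfaces. These results do not constrain solitons that are not assumed to be Hermitian.

Here we solve the local problem for every compact Bismut flat manifold, with no assumption of symmetry or of a complex structure. Let $\fK$ be the space of endomorphisms $X$ of $TM$ such that $\nabla^-\circ X=X\circ\nabla^+$. It is the space of infinitesimal deformations of $(g_0,H_0)$ modulo gauge, and on a Lie group of dimension $n$ it has dimension $n^2$. We call $X\in\fK$ {\em integrable} if there is a smooth curve of solitons $(g_t,H_0+dB_t)$ with $B_0=0$ and initial velocity $\dot g+\dot B=-2g_0(X\cdot,\cdot)$. We call it {\em abelian} if
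$$H_0(X\cdot,X\cdot,\cdot)=0=H_0(X^\top\cdot,X^\top\cdot,\cdot).$$
For any $X\in\fK$ there are local orthonormal frames $\{Y_a\}$ and $\{Y_a'\}$, parallel for $\nabla^+$ and $\nabla^-$ respectively, with $XY_a=\sigma_aY_a'$. Let $g_X$ be the metric for which the tilted frame
$$\cosh\sigma_a\,Y_a+\sinh\sigma_a\,Y'_a,\qquad a=1,\dots,n,$$
is orthonormal. It comes with a closed $3$-form $H_X\in[H_0]$, defined in Section \ref{subs: flat}.

\begin{thmint}\label{th: A}
Let $(M,g_0,H_0)$ be a compact Bismut flat manifold. Then:
\begin{itemize}
\item[i.] $(g_X,H_X)$ is a soliton for every abelian $X\in\fK$;
\item[ii.] every soliton $(g,H)$ with $[H]=[H_0]$ that is sufficiently $C^\infty$-close to $(g_0,H_0)$ equals $(g_X,H_X)$, up to a diffeomorphism, for some abelian $X\in\fK$;
\item[iii.] an element of $\fK$ is integrable if and only if it is abelian;
\item[iv.] if $(M,g_0,H_0)$ is a Lie group of even dimension, every soliton as in {\rm(ii)} is generalized K\"ahler.
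\end{itemize}
\end{thmint}

Statement (i) is the construction of \cite{HS,GK,FR}; the new content is that nothing else occurs. On a Lie group of rank $r$, left and right translations move an abelian $X$ into $\Hom(\ft,\ft)$, for a fixed Cartan subalgebra $\ft$. So the nearby solitons form an explicit family with $r^2$ parameters.

The proof starts from an idea of Barbaro \cite{Bar}. He deforms the complex structure of a Bismut flat group by tilting the maximal torus inside $\ft^L+\ft^R$, while the horizontal directions stay fixed. We apply the same tilt to the generalized metric. We also allow it along non-commuting directions, which gives the backgrounds known as $\lambda$-deformations \cite{Sfe}. Their generalized Ricci tensor is constant in a parallel frame (cf. \cite{ISS,SV}), and we deduce that every nearby soliton is one of them. The problem then becomes finite-dimensional. There we compare two facts about the energy: it is constant on the nearby critical points, and it is stationary along a suitable scaling curve. Together they force the tilted directions to commute.

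The same reduction decides local maximality of $\lambda$, the condition that governs dynamical stability \cite{HM,Lee23}.

\begin{thmint}\label{th: B}
A compact Bismut flat pair $(g_0,H_0)$ is a local maximum of $\lambda$ among the pairs with $[H]=[H_0]$ if and only if the cubic form
$$\cC(X)=\big\langle H_0,\,H_0(X\cdot,X\cdot,X\cdot)\big\rangle$$
vanishes identically on $\fK$.
\end{thmint}

A non-abelian compact Lie group is therefore never a local maximum, as the renormalization group flow computed in \cite{ISS} already indicates. This contrasts with the global stability of Bismut flat metrics under the pluriclosed flow \cite{GJS}. On the other hand, the quotient of $S^3$ by a finite subgroup of $SU(2)$ of order greater than two is a local maximum, because then every $X\in\fK$ has rank at most one.

On $S^3$ the abelian elements are, up to translations, the multiples $\sigma X_0$, $\sigma\ge0$, of one element $X_0$ of rank one and unit norm. Write $(g_\sigma,H_\sigma)$ for the corresponding solitons. In this case we can leave the perturbative regime.

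\begin{thmint}\label{th: C}
The curve $\{(g_\sigma,H_\sigma)\}_{\sigma\geq0}$ is a connected component of the space of solitons on $S^3$ with $[H]=[H_0]$, modulo orientation-preserving diffeomorphisms. For $\sigma>0$, the soliton $(g_\sigma,H_\sigma)$ has infinitesimal deformations transverse to the curve exactly when $e^{2\sigma}\in\{\frac32,2,\frac52,\dots\}$.
\end{thmint}

Thus the curve degenerates infinitely often but never bifurcates. We do not know whether the moduli space of $S^3$ has other components, and in higher rank our classification is only local.

\section{Preliminaries}

We first express the soliton equation in terms of the Dorfman bracket. We then specialize to Bismut flat manifolds and set up the linear theory. Repeated indices are summed, and norms of tensors are full contractions. For background we refer to \cite{GS}.

\subsection{Generalized metrics}
Fix a closed $3$-form $H_0$ on $M$, and let $n=\dim M$. The bundle $E=TM\oplus T^*M$, with projection $\pi:E\to TM$, carries the pairing and bracket
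$$\langle Y+\alpha,Z+\beta\rangle=\tfrac12\big(\alpha(Z)+\beta(Y)\big),\qquad [Y+\alpha,Z+\beta]=[Y,Z]+L_Y\beta-\iota_Zd\alpha+\iota_Z\iota_YH_0 .$$
Sections of $E$ act on functions through $\pi$. The map $\pi$ preserves brackets, each $[A,\cdot]$ is a derivation of the pairing and of the bracket, and
\begin{equation}\label{eq: Leibniz}
[A,\varphi A']=\varphi[A,A']+A(\varphi)A',\qquad [A,A']+[A',A]=2\,d\langle A,A'\rangle .
\end{equation}

A {\em generalized metric} is a positive definite subbundle $V=V_+\subset E$ of rank $n$. We denote its orthogonal complement by $V_-$. Equivalently, it is a metric $g$ together with a $2$-form $B$, where $V_\pm=\{Y\pm gY+\iota_YB\}$. Its torsion is $H=H_0+dB$. The maps $\pi:(V_\pm,\pm\langle\cdot,\cdot\rangle)\to(TM,g)$ are isometries. For sections $u$ of $V_+$ and $v$ of $V_-$, the Koszul formula gives \cite{Hit}
\begin{equation}\label{eq: Hitchin}
\pi[v,u]_+=\nabla^+_{\pi v}\pi u,\qquad \pi[u,v]_-=\nabla^-_{\pi u}\pi v,
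\end{equation}
where $\nabla^\pm=\nabla\pm\frac12g^{-1}H$. Given a positive density $\mu=e^{-f}dV_g$, set
$$\cR=\Ric^++\nabla^+df=\big(\Ric-\tfrac14H^2+\nabla^2f\big)-\tfrac12\big(d^*H+\iota_{\nabla f}H\big).$$
Then \eqref{eq: soliton} reads $\cR=0$.

An {\em adapted frame} consists of local orthonormal frames $\{u_a\}$ of $V_+$ and $\{v_i\}$ of $V_-$, so that $\langle v_i,v_j\rangle=-\delta_{ij}$. The indices $a,b,c$ refer to $V_+$ and $i,j,k$ to $V_-$. The components of $F=\langle[\cdot,\cdot],\cdot\rangle$ in such a frame, for instance $F_{iac}=\langle[v_i,u_a],u_c\rangle$, are totally skew. Put $d_a=\dv_\mu\pi u_a$ and $\cR_{ai}=\cR(\pi v_i,\pi u_a)$. The next formula is a frame version of one in \cite{SV}.

\begin{lem}\label{lem: Ricci}
In any adapted frame, $\cR_{ai}=u_c(F_{iac})+F_{iac}d_c-v_i(d_a)+F_{cij}F_{jac}$.
\end{lem}
\begin{proof}
Since $[W,Y]=\nabla^-_WY-\nabla^+_YW$, the curvature of $\nabla^+$ is
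$$R^+(W,Y)Z=\nabla_W^+(\nabla_Y^+Z)-\big(\nabla^+_Y(\nabla^+Z)\big)(W)-\nabla^+_{\nabla^-_WY}Z .$$
Take the trace in $W$ and use $\dv_\mu=\dv_g-df$. This yields
$$\cR(Y,Z)=\dv_\mu(\nabla_Y^+Z)-Y(\dv_\mu Z)-\tr\big(W\mapsto\nabla^+_{\nabla^-_WY}Z\big).$$
By \eqref{eq: Hitchin}, $\nabla^+_{\pi v_i}\pi u_a=F_{iac}\pi u_c$ and $\nabla^-_{\pi u_c}\pi v_i=-F_{cij}\pi v_j$. The lemma follows with $Y=\pi v_i$ and $Z=\pi u_a$.
\end{proof}

A section $\xi$ of $\Hom(V_+,V_-)$ defines a skew endomorphism $\hat\xi$ of $E$ by $\hat\xi u_a=\xi_{ai}v_i$ and $\hat\xi v_i=\xi_{ai}u_a$. Every generalized metric is $e^{\hat\xi}V$ for a unique $\xi$. Along $e^{t\hat\xi}V$, at $t=0$,
$$(\dot g+\dot B)(\pi u_a,\pi v_i)=-2\xi_{ai}.$$
The energy $\lambda(V)$ is the infimum, over densities $\mu$ of mass one, of
$$\cF(V,\mu)=\int_M\big(R-\tfrac1{12}|H|^2+|\nabla f|^2\big)\mu .$$
With $\dot\mu=w\mu$, the first variation formula of \cite{OSW} becomes
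\begin{equation}\label{eq: first variation}
\dot\cF=\int_M\big(2\cR_{ai}\xi_{ai}+\Sc\cdot w\big)\mu,\qquad \Sc=R-\tfrac1{12}|H|^2+2\Delta f-|\nabla f|^2 .
\end{equation}

A small section $A=Z+\alpha$ of $E$ acts on generalized metrics as follows. Let $\phi_t=\exp(tZ)$, using a fixed Riemannian exponential map, and put
$$A\cdot(g,B)=\Big(\phi_1^*g,\ \phi_1^*B+\int_0^1H_0(\dot\phi_t,d\phi_t\cdot,d\phi_t\cdot)\,dt-d\alpha\Big).$$
This replaces $(g,H)$ with $\phi_1^*(g,H)$. To first order it moves sections of $V$ by $[A,\cdot]$. Hence the infinitesimal action is $(\cD A)_{ai}=-\langle[A,u_a],v_i\rangle$. For $A=p_cu_c+q_jv_j$, \eqref{eq: Leibniz} gives
\begin{equation}\label{eq: D}
(\cD A)_{ai}=-v_i(p_a)-u_a(q_i)+F_{iac}p_c+F_{iaj}q_j .
\end{equation}

\subsection{Bismut flat manifolds and parallel metrics}\label{subs: flat}
From now on $(g_0,H_0)$ is Bismut flat. Since $dH_0=0$, flatness of one of $\nabla^\pm$ implies flatness of the other \cite{Bis}. Let $V^0$ be the generalized metric $(g_0,0)$, and let $\mu_0$ be the Riemannian density of $g_0$ normalized to mass one. The connections $\nabla^\pm$ define a flat connection $D$ on $E=V^0_+\oplus V^0_-$. Denote by $\fg_\pm$ the spaces of local parallel sections of $V^0_\pm$.

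By \eqref{eq: Hitchin}, $[\fg_+,\fg_-]=0$. So $F$ has no mixed components on $\fg_+\oplus\fg_-$, and the torsion of $\nabla^\pm$ shows that $F=-\pi^*H_0$ on each summand. These components are constant, because $\fg_\mp$ acts by derivations which kill $\fg_\pm$, and $\pi\fg_\mp$ spans $TM$. Thus $\fg_+\oplus\fg_-$ is a Lie algebra. It acts by local Killing fields of $g_0$, which preserve $\mu_0$.

We call a generalized metric {\em parallel} if it is preserved by $D$. It then has adapted frames in $\fg_+\oplus\fg_-$, and we always use these. In such a frame $F$ is constant, and for $\mu=\mu_0$ Lemma \ref{lem: Ricci} reduces to
\begin{equation}\label{eq: constant Ricci}
\cR_{ai}=F_{cij}F_{jac}.
\end{equation}

Through $\pi$, the space $\fK$ is the space of parallel sections of $\Hom(V^0_+,V^0_-)$. For $X\in\fK$ we let $(g_X,H_X)$ be the metric and torsion of the parallel generalized metric $V^X=e^{\hat X}V^0$. Choose orthonormal bases $\{e_a\}$ of $\fg_+$ and $\{e'_a\}$ of $\fg_-$ with $Xe_a=\sigma_ae_a'$, and write $\ch_a=\cosh\sigma_a$, $\sh_a=\sinh\sigma_a$. An adapted frame of $V^X$ is
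\begin{equation}\label{eq: frame}
u_a=\ch_a\,e_a+\sh_a\,e'_a,\qquad v_a=\sh_a\,e_a+\ch_a\,e_a' \qquad\text{(no sum)}.
\end{equation}
So $g_X$ is the metric described in the Introduction. Set
$$h_{abc}=F(e_a,e_b,e_c),\qquad h'_{abc}=F(e'_a,e'_b,e'_c).$$
Then $X$ is abelian if and only if $h_{abc}=h'_{abc}=0$ whenever $\sigma_a\sigma_b\neq0$.

\subsection{The linearized equation}
Fix a parallel metric $V$. We use $L^2$ products with respect to $\mu_0$ and to the fibre metrics for which adapted frames are orthonormal. We write $W^m$ for the $L^2$ Sobolev spaces. By \eqref{eq: D}, $\cD^*\xi=p_au_a+q_iv_i$ with
\begin{equation}\label{eq: Dstar}
p_a=v_j\xi_{aj}-F_{jac}\xi_{cj},\qquad q_i=u_c\xi_{ci}+F_{cij}\xi_{cj}.
\end{equation}
Let $\cR(\xi,w)$ be the section of $\Hom(V_+,V_-)$ whose components are the $\cR_{ai}$ of $(e^{\hat\xi}V,e^w\mu_0)$ in the frame $\{e^{\hat\xi}u_a,e^{\hat\xi}v_i\}$. It is a smooth function of the $2$-jet of $(\xi,w)$. We denote its linearization at $(0,0)$ by $\cR'$.

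\begin{lem}\label{lem: linearization}
We have $\cR'(\xi,w)=\cL\xi+\cD\big(\cD^*\xi+u_c(w)u_c\big)$, where $\cL$ is the elliptic operator
\begin{align*}
(\cL\xi)_{ai}={}&u_cu_c\xi_{ai}+2F_{cij}u_c\xi_{aj}-2F_{jac}v_j\xi_{ci}\\
&+F_{jac}\big(F_{kij}\xi_{ck}+F_{cbj}\xi_{bi}+F_{cib}\xi_{bj}\big)+F_{iac}F_{jcb}\xi_{bj}\\
&+F_{cij}\big(F_{bac}\xi_{bj}+F_{jkc}\xi_{ak}+F_{jak}\xi_{ck}\big)-F_{iaj}F_{cjk}\xi_{ck}.
\end{align*}
\end{lem}
\begin{proof}
By \eqref{eq: Leibniz}, the variations along $(t\xi,tw)$ are
\begin{align*}
\dot F_{iac}&=F_{bac}\xi_{bi}+F_{ijc}\xi_{aj}+F_{iaj}\xi_{cj}+u_c\xi_{ai}-u_a\xi_{ci},\\
\dot F_{cij}&=F_{kij}\xi_{ck}+F_{cbj}\xi_{bi}+F_{cib}\xi_{bj}+v_i\xi_{cj}-v_j\xi_{ci},\\
\dot d_a&=v_j\xi_{aj}+u_aw .
\end{align*}
Since $F$ is constant and $d_a=0$, Lemma \ref{lem: Ricci} gives
$$\cR'_{ai}=u_c\dot F_{iac}+F_{iac}\dot d_c-v_i\dot d_a+F_{jac}\dot F_{cij}+F_{cij}\dot F_{jac}.$$
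The terms in $w$ add up to $\cD(u_c(w)u_c)$. In the others we substitute
$$u_cu_a=u_au_c+F_{cab}u_b-F_{caj}v_j .$$
The two first-order terms involving $F_{abc}$ cancel. With $p,q$ as in \eqref{eq: Dstar}, the remaining terms with derivatives of $\xi$ are the first line of $\cL\xi$ plus
$$-v_i(p_a)-u_a(q_i)+F_{iac}v_j\xi_{cj}+F_{iaj}u_c\xi_{cj}=(\cD\cD^*\xi)_{ai}+F_{iac}F_{jcb}\xi_{bj}-F_{iaj}F_{cjk}\xi_{ck}.$$
The terms without derivatives are the two parentheses in $\cL\xi$.
\end{proof}

In the next two lemmas we assume that $(V,\mu_0)$ is a soliton, that is, $\cR(0,0)=0$. Let $\Pi$ be the orthogonal projection onto $\ker\cL$.

\begin{lem}\label{lem: estimate}
If $\cD^*\eta=0$ and $\int_Mw\mu_0=0$, then
$$\|\eta-\Pi\eta\|_{W^2}+\|w\|_{W^2}\le C\|\cR'(\eta,w)\|_{L^2}.$$
In particular, the infinitesimal deformations of $V$ modulo gauge form the space $\ker\cL\cap\ker\cD^*$.
\end{lem}
\begin{proof}
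By \eqref{eq: first variation}, $\xi\mapsto2\cR'(\xi,0)$ is the Hessian of $\cF(\cdot,\mu_0)$ at a critical point, hence it is symmetric. Gauge invariance gives $\cR'(\cD A,\dv_{\mu_0}\pi A)=0$. So $\cR'(\cD A,0)$ lies in the image of $\cD$, and
$$(\cL\eta,\cD A)=(\cR'(\eta,0),\cD A)=(\eta,\cR'(\cD A,0))=0$$
for every $A$. The summands of $\cR'(\eta,w)=\cL\eta+\cD(u_c(w)u_c)$ are therefore orthogonal. The first controls $\eta-\Pi\eta$ by ellipticity. The second is the tensor $-\nabla^+dw$, whose trace is $-\Delta_gw$, so it controls $w$.
\end{proof}

We also need a slice, in the manner of \cite{Ebi,RT}. Fix an integer $m>\frac n2+3$.

\begin{lem}\label{lem: slice}
For $\xi$ small in $W^{m+2}$ there is $A\in W^{m+1}$ such that $A\cdot e^{\hat\xi}V=e^{\hat\zeta}V$, where
$$\cD^*\zeta=0,\qquad\|\zeta\|_{W^m}\le C\|\xi\|_{W^{m+2}},\qquad\|\zeta-\xi-\cD A\|_{W^m}\le C\|\xi\|^2_{W^{m+2}}.$$
If $e^{\hat\xi}V$ is a soliton, then $\cR(\zeta,w)=0$ for a function $w$ with $\int_Mw\mu_0=0$, and $w\to0$ in $C^2$ as $\xi\to0$.
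\end{lem}
\begin{proof}
We have $\cD\circ d=0$. By \eqref{eq: D}, the kernel of the symbol of $\cD$ is the image of the symbol of $d:C^\infty(M)\to\Gamma(E)$. So $\cD^*\cD+dd^*$ is elliptic. Hodge theory then gives $W^m=\ker\cD^*\oplus\cD(\mathcal B)$, where $\mathcal B\subset W^{m+1}$ is the $L^2$-orthogonal complement of $\ker\cD$, and $\cD$ is an isomorphism from $\mathcal B$ onto a closed subspace.

The map $(A,\xi)\mapsto\zeta$ is of class $C^2$ from a neighbourhood of zero in $W^{m+1}\times W^{m+2}$ to $W^m$ \cite{Ebi}. Its differential at zero is $\cD A+\xi$. Apply the implicit function theorem, with $A\in\mathcal B$, to the component of $\zeta$ in $\cD(\mathcal B)$. This gives the first claim.

The trace of \eqref{eq: soliton} is $\Delta f=\frac14|H|^2-R$. Hence $f$, up to a constant, depends continuously on the soliton, which gives the second claim.
\end{proof}

\section{Solitons near a Bismut flat metric}

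In this section we prove Theorems \ref{th: A} and \ref{th: B}. It helps to keep the case of a Lie group in mind. There $\fg_+$ and $\fg_-$ are the left- and right-invariant vector fields, in an order that depends on the sign of $H_0$. For $X\in\Hom(\ft,\ft)$, the frame \eqref{eq: frame} leaves the root spaces untouched and tilts $\ft$ inside $\ft^L+\ft^R$, as in \cite{Bar}. A general $X$ also tilts directions that do not commute, and we shall see that this has a definite cost in energy.

At $V=V^0$ the mixed components of $F$ vanish. Lemma \ref{lem: linearization} and \eqref{eq: Dstar} then give
\begin{equation}\label{eq: flat L}
\cL=-D^*D,\qquad \ker\cL=\fK\subset\ker\cD^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th: A}]
We divide the argument into steps.
\medskip

{\bf Step 0:} {\em Tilting commuting directions.}\\
In the frame \eqref{eq: frame} we have, with no sums,
\begin{equation}\label{eq: components}
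\begin{aligned}
F(u_a,u_b,u_c)&=\ch_a\ch_b\ch_c\,h_{abc}+\sh_a\sh_b\sh_c\,h'_{abc},\\
F(u_a,u_b,v_c)&=\ch_a\ch_b\sh_c\,h_{abc}+\sh_a\sh_b\ch_c\,h'_{abc},\\
F(u_a,v_b,v_c)&=\ch_a\sh_b\sh_c\,h_{abc}+\sh_a\ch_b\ch_c\,h'_{abc}.
\end{aligned}
\end{equation}
Let $X$ be abelian. Then $F_{jac}\ne0$ forces $\sigma_j\neq0$, while $F_{cij}\neq0$ forces $\sigma_j=0$. Every term of \eqref{eq: constant Ricci} therefore vanishes, which proves (i).
\medskip

{\bf Step 1:} {\em Nearby solitons are parallel.}\\
Let $(g,H)$ be a soliton close to $(g_0,H_0)$ with $[H]=[H_0]$. By Hodge theory, $H=H_0+dB$ with $B$ small. By Lemma \ref{lem: slice}, after a diffeomorphism we have $\cR(\zeta,w)=0$, where $\cD^*\zeta=0$, $w$ has mean zero, and $\varepsilon=\|\zeta\|_{C^2}+\|w\|_{C^2}$ is small.

Write $\zeta=X+\eta$ with $X=\Pi\zeta\in\fK$, and set $y=(\eta,w)$. By \eqref{eq: flat L}, $\cD^*\eta=0$. Since $\cR$ is a smooth function of the $2$-jet,
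\begin{equation}\label{eq: remainder}
\|\cR(X+\eta,w)-\cR(X,0)-\cR'(y)\|_{L^2}\le C\varepsilon\|y\|_{W^2}.
\end{equation}
Now $\cR(X,0)$ belongs to $\fK$ by \eqref{eq: constant Ricci}. On the other hand, $\cR'(y)$ is orthogonal to $\fK$ by \eqref{eq: flat L}. Hence $\|\cR'(y)\|_{L^2}\le C\varepsilon\|y\|_{W^2}$. For $\varepsilon$ small, Lemma \ref{lem: estimate} forces $y=0$.

So the soliton is $(g_X,H_X)$ for a small $X\in\fK$ with $\cR(X,0)=0$. The diffeomorphism used is smooth, being an isometry between smooth metrics.
\medskip

{\bf Step 2:} {\em Computing the energy of a parallel metric.}\\
Let $\cS(X)=\cF(V^X,\mu_0)$. We claim that, in an adapted parallel frame of $V^X$,
\begin{equation}\label{eq: S}
\cS(X)=\tfrac16F_{abc}F_{abc}-\tfrac12F_{iac}F_{iac}.
\end{equation}
At $X=0$ both sides equal $\frac16|H_0|^2$, because $\Ric(g_0)=\frac14H_0^2$. The right-hand side does not depend on the frame. Its derivative along a parallel variation $\xi$ of $V^X$ is
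$$F_{abc}F_{ibc}\xi_{ai}-F_{iac}\big(F_{bac}\xi_{bi}+2F_{ijc}\xi_{aj}\big)=2F_{cij}F_{jac}\xi_{ai}.$$
By \eqref{eq: first variation} and \eqref{eq: constant Ricci}, this is also the derivative of the left-hand side. The claim follows.

Put $x_a=\sh_a^2$ and $\tau_a=\ch_a\sh_a$. Substituting \eqref{eq: components} into \eqref{eq: S} and symmetrizing in the three indices, we find
\begin{equation}\label{eq: PQ}
6\,\cS(X)=6\,\cS(0)-P-Q,
\end{equation}
where
\begin{align*}
P&=\sum_{a,b,c}\big(h_{abc}^2+h'^{\,2}_{abc}\big)\big(x_ax_b+x_bx_c+x_cx_a+2x_ax_bx_c\big),\\
Q&=4\sum_{a,b,c}h_{abc}h'_{abc}\,\tau_a\tau_b\tau_c .
\end{align*}
Observe that $P\geq0$, with equality if and only if $X$ is abelian.
\medskip

{\bf Step 3:} {\em Proving (ii).}\\
Let $X\in\fK$ be small, with $\cR(X,0)=0$. By \eqref{eq: first variation}, $X$ is a critical point of $\cS$. By \eqref{eq: S}, $\cS$ is real-analytic on the finite-dimensional space $\fK$. The \L ojasiewicz inequality \cite{Loj} gives $|\cS-\cS(0)|^\theta\le C|\nabla\cS|$ near $0$, for some $\theta>0$. Hence $\cS(X)=\cS(0)$, that is,
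$$P+Q=0 .$$

Next, define $X_t$ by $\sinh(2\hat X_t)=t\sinh(2\hat X)$. It is parallel, so it is a curve in $\fK$ through $X_1=X$. Along it the bases $\{e_a\}$, $\{e_a'\}$ are fixed, and $\tau_a$ is multiplied by $t$. So $\dot Q=3Q$ at $t=1$. We may assume that $x_a\le\frac14$ for all $a$. Then $x_a(1+x_a)=\tau_a^2$ gives, at $t=1$,
$$\dot x_a=\frac{2x_a(1+x_a)}{1+2x_a}\ge\frac53x_a,\qquad\text{hence}\qquad\dot P\ge\frac{10}3P .$$
Since $X$ is critical,
$$0=\dot P+\dot Q\geq\tfrac{10}3P+3Q=\tfrac13P .$$
So $P=0$ and $X$ is abelian. Together with Step 1, this proves (ii).
\medskip

{\bf Step 4:} {\em Proving (iii).}\\
If $X$ is abelian, then $t\mapsto V^{tX}$ is a curve of solitons with velocity $X$, by Step 0.

Conversely, let $e^{\hat\xi_t}V^0$ be a smooth curve of solitons with $\xi_t=tX+O(t^2)$. Let $\zeta_t$ be given by Lemma \ref{lem: slice}. By Steps 1 and 3, $\zeta_t$ is an abelian element of $\fK$ for small $t$. Since $\Pi\cD=0$,
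$$\zeta_t=\Pi\zeta_t=\Pi\xi_t+O(t^2)=tX+O(t^2).$$
The abelian elements form a closed cone, so $X$ is abelian.
\medskip

{\bf Step 5:} {\em Proving (iv).}\\
On a Lie group the elements of $\fg_\pm$ are global. Let $X$ be abelian, and choose Cartan subalgebras $\ft_+\supset X^\top\fg_-$ and $\ft_-\supset X\fg_+$. They have even dimension, so we can fix orthogonal complex structures on them. Let $\mathfrak n_\pm$ be the sums of the positive root spaces for some orderings.

The map $e^{\hat X}$ preserves $\ft_+\oplus\ft_-$ and fixes the root spaces. Therefore
$$\mathfrak l_\pm=e^{\hat X}\ft_\pm^{1,0}\oplus\mathfrak n_\pm$$
are subalgebras, and they span maximal isotropic subbundles of $V^X_\pm\otimes\mathbb C$. Their projections are the $(1,0)$-bundles of two integrable $g_X$-orthogonal complex structures $I_\pm$.

For $A,A'\in\mathfrak l_+$ and a section $v$ of $V^X_-$ we have $\langle[v,A],A'\rangle=\langle[A,A'],v\rangle=0$. By \eqref{eq: Hitchin}, this says that $\nabla^+I_+=0$ for the connection of $(g_X,H_X)$. In the same way $\nabla^-I_-=0$. As $dH_X=0$, the triple $(g_X,I_+,I_-)$ is generalized K\"ahler.
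\end{proof}

We point out that the quadratic obstruction alone could not have given (iii). By \eqref{eq: PQ}, the quadratic part of the equation $\nabla\cS=0$ is a multiple of $\nabla\cC$. This vanishes as soon as one of the two images $X^\top\fg_-$, $X\fg_+$ is abelian. On every non-abelian group of rank at least two there are non-abelian $X$ of this kind, and it is the quartic term $P$ that obstructs them.

\begin{proof}[Proof of Theorem \ref{th: B}]
Let $X^\sharp\in\fK$ be defined by $X^\sharp e_a=\tau_ae'_a$. Then $Q=4\,\cC(X^\sharp)$ in \eqref{eq: PQ}.
\medskip

{\bf Step 0:} {\em The condition is necessary.}\\
We first check that $\lambda(V^X)=\cS(X)$ for $X\in\fK$. Gauge invariance of $\cF$ and \eqref{eq: first variation} give, at $(V^X,\mu_0)$,
$$\int_M\big(2\langle\cR,\cD A\rangle+\Sc\cdot\dv_{\mu_0}\pi A\big)\mu_0=0\qquad\text{for all }A .$$
So $u_a(\Sc)$ is twice the $u_a$-component of $\cD^*\cR$. This is constant by \eqref{eq: constant Ricci} and \eqref{eq: Dstar}. Thus $|\nabla\Sc|$ is constant, and it vanishes at a maximum point of $\Sc$. Hence $\Sc$ is constant.

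It follows that $e^{-f/2}$ is a positive eigenfunction of $-4\Delta+R-\frac1{12}|H|^2$, and so it is the ground state. This means that $\lambda(V^X)=\cF(V^X,\mu_0)=\cS(X)$.

If $\cC\not\equiv0$, choose $X$ with $\cC(X)<0$. By \eqref{eq: PQ}, for small $t>0$,
$$\lambda(V^{tX})=\lambda(V^0)-\tfrac23t^3\cC(X)+O(t^4)>\lambda(V^0).$$

{\bf Step 1:} {\em The condition is sufficient.}\\
If $\cC\equiv0$, then $Q\equiv0$, and so $\cS\le\cS(0)$ on $\fK$. By Lemma \ref{lem: slice}, it is enough to consider $e^{\hat\zeta}V^0$ with $\cD^*\zeta=0$ and $\varepsilon=\|\zeta\|_{C^3}$ small. Write $\zeta=X+\eta$ with $X=\Pi\zeta$, and let $\psi(t)=\cF(e^{\hat X+t\hat\eta}V^0,\mu_0)$. By \eqref{eq: first variation},
$$\psi'(t)=2\int_M\big\langle\cR(X+t\eta,0),\,\Xi(X+t\eta)\eta\big\rangle\mu_0 .$$
Here $\Xi(\xi)\eta$ is the $\Hom(V^0_+,V^0_-)$-part of $e^{-\hat\xi}\frac d{ds}\big|_{s=0}e^{\hat\xi+s\hat\eta}$, so that $\Xi(0)=\mathrm{id}$.

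The section $\Xi(X)^\top\cR(X,0)$ is parallel and $\eta\perp\fK$, so $\psi'(0)=0$. Moreover, for $t\in[0,1]$,
$$\psi''(t)=2(\cR'(\eta,0),\eta)+(\mathcal E_t\eta,\eta),$$
where $\mathcal E_t$ is a second-order operator whose coefficients are $O(\varepsilon)$ in $C^1$. Integrate by parts, and use \eqref{eq: flat L} and the Poincar\'e inequality. This gives
$$\psi''(t)\le-2\|D\eta\|_{L^2}^2+C\varepsilon\|\eta\|^2_{W^1}\le0 .$$
Therefore $\lambda(e^{\hat\zeta}V^0)\le\psi(1)\le\psi(0)=\cS(X)\le\cS(0)=\lambda(V^0)$.
\end{proof}

\section{The three-sphere}

We now follow the tilt to large angles on $M=S^3$. After scaling, we may choose orthonormal bases $e_0,e_1,e_2$ of $\fg_+$ and $e_0',e_1',e_2'$ of $\fg_-$ with $[e_0,e_1]=e_2$, $[e_0',e_1']=e_2'$, and cyclically. Let $X_0$ send $e_0$ to $e_0'$ and kill $e_1,e_2$. Every abelian element has rank at most one, so it is a translate of some $\sigma X_0$ with $\sigma\geq0$.

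We use the frame \eqref{eq: frame} for $V^{\sigma X_0}$, and write $\ch=\cosh\sigma$, $\sh=\sinh\sigma$. Sections of $\Hom(V_+,V_-)$ for different values of $\sigma$ are identified through their components. A subscript $\sigma$ indicates the base point of an operator.

\begin{proof}[Proof of Theorem \ref{th: C}]
The main point is to show that the curve is open at its degenerate points.
\medskip

{\bf Step 0:} {\em Diagonalizing the linearized operator.}\\
Let $\epsilon_{12}=-\epsilon_{21}=1$, and let the other entries of $\epsilon$ be zero. Up to permutations, the non-zero components of $F$ are
$$F(u_0,u_1,u_2)=\ch,\quad F(v_0,u_1,u_2)=\sh,\quad F(u_0,v_1,v_2)=-\sh,\quad F(v_0,v_1,v_2)=-\ch .$$
Put $(\rho\xi)_{ai}=\epsilon_{ac}\xi_{ci}$ and $(\rho'\xi)_{ai}=\epsilon_{ij}\xi_{aj}$. In each of the last two lines of $\cL$ in Lemma \ref{lem: linearization}, the last two terms cancel. What remains is
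$$\cL_\sigma=e_1^2+e_2^2+u_0^2-2\,\sh\,(u_0\rho'+v_0\rho)+\sh^2(\rho^2+\rho'^2)+2\,\ch\,\sh\,\rho\rho' .$$
The operators $K=e_0-\rho$ and $K'=e_0'-\rho'$ are the natural actions of $e_0$ and $e_0'$ on $\xi$. In terms of them,
$$\cL_\sigma=e_0^2+e_1^2+e_2^2+\sh^2(K^2+K'^2)+2\,\ch\,\sh\,KK' .$$

We apply the Peter--Weyl theorem to the components of $\xi$. On those of spin $\ell\in\frac12\mathbb Z_{\geq0}$, the sum $e_0^2+e_1^2+e_2^2$ acts by $-\ell(\ell+1)$. There $K$ and $K'$ have eigenvalues $\sqrt{-1}\,q$ and $\sqrt{-1}\,q'$, with $q,q'\in\{-\ell-1,-\ell,\dots,\ell+1\}$. So the eigenvalues of $-\cL_\sigma$ are
\begin{equation}\label{eq: spectrum}
\Lambda=\ell(\ell+1)-q^2+(q\,\ch+q'\sh)^2=\ell(\ell+1)-q'^2+(q\,\sh+q'\ch)^2 .
\end{equation}
This agrees with the shift of conformal weights known in the deformed Wess--Zumino--Witten model \cite{FR}.
\medskip

{\bf Step 1:} {\em Finding the kernel.}\\
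Let $\sigma>0$. For $\ell=0$, \eqref{eq: spectrum} vanishes only when $q=q'=0$, which gives the line spanned by $X_0$. By \eqref{eq: Dstar}, $\cD_\sigma^*X_0=0$.

For $\ell>0$, the equation $\Lambda=0$ forces $q^2,q'^2\ge\ell(\ell+1)$, hence $|q|=|q'|=\ell+1$. If $q=q'$, then $\Lambda>0$. If $q=-q'$, then $\Lambda$ equals
$$\Lambda_\ell(\sigma)=(\ell+1)\big((\ell+1)e^{-2\sigma}-1\big).$$
Let $\mathfrak N_\ell$ be the space of real sections lying in the eigenspaces with $q=-q'=\pm(\ell+1)$. It does not depend on $\sigma$. We have shown that $\ker\cL_\sigma=\mathbb RX_0\oplus\mathfrak N_\ell$ if $e^{2\sigma}=\ell+1$, and that $\ker\cL_\sigma=\mathbb RX_0$ for all other $\sigma>0$.

We claim that $\cD^*_\sigma\kappa=0$ for all $\kappa\in\mathfrak N_\ell$ and all $\sigma$. Since the weights are extremal, $\kappa_{0i}=\kappa_{a0}=0$. So \eqref{eq: Dstar} reduces to the contractions $e'_j\kappa_{aj}$ and $e_c\kappa_{ci}$. These are equivariant. They produce functions of spin $\ell$ and of weight $\pm(\ell+1)$, for $e_0'$ and $e_0$ respectively, so they vanish. This proves the claim. By Lemma \ref{lem: estimate}, it also proves the second assertion of the theorem. By Lemma \ref{lem: linearization},
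\begin{equation}\label{eq: kappa}
\cR'_\sigma(\kappa,0)=-\Lambda_\ell(\sigma)\kappa\qquad\text{for all }\sigma\text{ and all }\kappa\in\mathfrak N_\ell .
\end{equation}

{\bf Step 2:} {\em Proving that the curve is open.}\\
At $\sigma=0$ this is Theorem \ref{th: A}. Let $\sigma_0>0$ and $V=V^{\sigma_0X_0}$. Suppose that $(g_{\sigma_0},H_{\sigma_0})$ is a limit of solitons which are not on the curve. By Lemma \ref{lem: slice}, we may assume that they solve $\cR(t_\nu X_0+\eta_\nu,w_\nu)=0$, where
$$\cD^*\eta_\nu=0,\qquad\eta_\nu\perp X_0,\qquad\textstyle\int_Mw_\nu\mu_0=0,\qquad t_\nu\to0,$$
and $y_\nu=(\eta_\nu,w_\nu)$ is non-zero and tends to zero in $C^2$.

Since $\cR(t_\nu X_0,0)=0$, the estimate \eqref{eq: remainder} at $V$ gives $\|\cR'(y_\nu)\|_{L^2}=o(\|y_\nu\|_{W^2})$. By Lemma \ref{lem: estimate}, a subsequence of $y_\nu/\|y_\nu\|_{W^2}$ converges in $W^2$ to $(\kappa,0)$, with $0\neq\kappa\in\ker\cL_{\sigma_0}$ and $\kappa\perp X_0$. By Step 1, $e^{2\sigma_0}=\ell+1$ and $\kappa\in\mathfrak N_\ell$ for some $\ell$.

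We now use the equation in the direction of the tilt. For $y=(\eta,w)$ set
$$\Theta(t,y)=\frac{\partial}{\partial t}\,\cF\big(e^{t\hat X_0+\hat\eta}V,\,e^w\mu_0\big).$$
By \eqref{eq: first variation}, $\Theta(t_\nu,y_\nu)=0$. Each $e^{t\hat X_0}V$ is a critical point of $\cF(\cdot,\mu_0)$. Hence $\Theta(t,0)=0$, and the $\eta$-derivative of $\Theta$ vanishes at $y=0$. The $w$-derivative at $y=0$ is $2(\cD_{\sigma_0+t}(u_c(w)u_c),X_0)$, which vanishes because $\cD^*_{\sigma_0+t}X_0=0$.

Now $\Theta$ is the integral of a smooth function of $t$ and of the $2$-jet of $y$. Taylor's formula therefore gives
$$0=\Theta(t_\nu,y_\nu)=\tfrac12\,\partial_y^2\Theta(0,0)(y_\nu,y_\nu)+o\big(\|y_\nu\|^2_{W^2}\big).$$
In the limit, the quadratic form $\partial_y^2\Theta(0,0)$ vanishes on $(\kappa,0)$.

On the other hand, we can compute this value. The second $\eta$-derivative of $\cF$ at $(t,0)$ in the direction $\kappa$ is the Hessian at a critical point, so it equals
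$$2\big(\cR'_{\sigma_0+t}(\Xi_t\kappa,0),\,\Xi_t\kappa\big).$$
Here $\Xi_t$ is the differential of the change of chart from $e^{t\hat X_0+\hat\eta}V$ to the exponential chart at $e^{t\hat X_0}V$, and $\Xi_0=\mathrm{id}$. We differentiate at $t=0$. The terms containing $\dot\Xi_0$ drop out, because $\cR'_{\sigma_0}(\cdot,0)$ is symmetric and kills $\kappa$. By \eqref{eq: kappa}, the value of $\partial_y^2\Theta(0,0)$ on $(\kappa,0)$ is then
$$-2\Lambda_\ell'(\sigma_0)\|\kappa\|_{L^2}^2=4(\ell+1)\|\kappa\|^2_{L^2}\neq0 .$$
This is a contradiction.
\medskip

{\bf Step 3:} {\em Proving that the curve is closed.}\\
The frame $\pi u_0,\pi e_1,\pi e_2$ is orthonormal for $g_\sigma$, and $e^{-f}dV_{g_\sigma}=\mu_0$. So $e^{-f}$ is a constant multiple of $\ch+\sh\cdot g_0(\pi e_0,\pi e_0')$. This function has range $[e^{-\sigma},e^\sigma]$, hence $\max f-\min f=2\sigma$.

The oscillation of $f$ is invariant under diffeomorphisms and depends continuously on the soliton. Therefore, if a sequence $\phi_\nu^*(g_{\sigma_\nu},H_{\sigma_\nu})$ converges, then $\sigma_\nu$ converges to some $\sigma$. The diffeomorphism group acts properly on metrics \cite{Ebi}, so a subsequence of $\phi_\nu$ converges. The limit soliton is thus a pull-back of $(g_\sigma,H_\sigma)$. The curve is open, closed and connected, and the theorem follows.
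\end{proof}

\begin{thebibliography}{OSW06}

\bibitem[ALL26]{ALL} V.~Apostolov, A.~Lahdili, and K.-H.~Lee, {\em Pluriclosed 3-folds with vanishing Bismut Ricci form: General theory in the quasi-regular case}, arXiv:2601.04937.

\bibitem[Bar26]{Bar} G.~Barbaro, {\em Pluriclosed deformations of Bismut flat metrics}, arXiv:2609.35313.

\bibitem[Bis89]{Bis} J.-M.~Bismut, {\em A local index theorem for non K\"ahler manifolds}, Math. Ann. 284 (1989).

\bibitem[BW19]{BW} R.~Borsato and L.~Wulff, {\em Marginal deformations of WZW models and the classical Yang--Baxter equation}, J. Phys. A 52 (2019).

\bibitem[CS89]{CS} S.~Chaudhuri and J.~A.~Schwartz, {\em A criterion for integrably marginal operators}, Phys. Lett. B 219 (1989).

\bibitem[Ebi70]{Ebi} D.~G.~Ebin, {\em The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15, Amer. Math. So.,  1970.

\bibitem[FR03]{FR} S.~F\"orste and D.~Roggenkamp, {\em Current-current deformations of conformal field theories, and WZW models}, JHEP 05 (2003), 071.

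\bibitem[GJS23]{GJS} M.~Garcia-Fernandez, J.~Jordan, and J.~Streets, {\em Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math. Pures Appl. 177 (2023).

\bibitem[GS21]{GS} M.~Garcia-Fernandez and J.~Streets, {\em Generalized Ricci flow}, University Lecture Series 76, Amer. Math. Soc., 2021.

\bibitem[GK94]{GK} A.~Giveon and E.~Kiritsis, {\em Axial-vector duality as a gauge symmetry and topology change in string theory}, Nuclear Phys. B 411 (1994).

\bibitem[HM14]{HM} R.~Haslhofer and R.~M\"uller, {\em Dynamical stability and instability of Ricci-flat metrics}, Math. Ann. 360 (2014).

\bibitem[HS93]{HS} S.~F.~Hassan and A.~Sen, {\em Marginal deformations of WZNW and coset models from $O(d,d)$ transformation}, Nuclear Phys. B 405 (1993).

\bibitem[Hit06]{Hit} N.~Hitchin, {\em Brackets, forms and invariant functionals}, Asian J. Math. 10 (2006).

\bibitem[ISS14]{ISS} G.~Itsios, K.~Sfetsos, and K.~Siampos, {\em The all-loop non-Abelian Thirring model and its RG flow}, Phys. Lett. B 733 (2014).

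\bibitem[Lee23]{Lee23} K.-H.~Lee, {\em The stability of generalized Ricci solitons}, J. Geom. Anal. 33 (2023).

\bibitem[Lee24]{Lee24} K.-H.~Lee, {\em Stability and moduli space of generalized Ricci solitons}, Nonlinear Anal. 240 (2024).

\bibitem[\L oj65]{Loj} S.~\L ojasiewicz, {\em Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem[OSW06]{OSW} T.~Oliynyk, V.~Suneeta, and E.~Woolgar, {\em A gradient flow for worldsheet nonlinear sigma models}, Nuclear Phys. B 739 (2006).

\bibitem[PR26]{PR} F.~Podest\`a and A.~Raffero, {\em New inhomogeneous Bismut Hermitian-Einstein threefolds with large symmetry group}, arXiv:2610.37102.

\bibitem[RT20]{RT} R.~Rubio and C.~Tipler, {\em The Lie group of automorphisms of a Courant algebroid and the moduli space of generalized metrics}, Rev. Mat. Iberoam. 36 (2020).

\bibitem[\v SV20]{SV} P.~\v Severa and F.~Valach, {\em Courant algebroids, Poisson--Lie T-duality, and type II supergravities}, Comm. Math. Phys. 375 (2020).

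\bibitem[Sfe14]{Sfe} K.~Sfetsos, {\em Integrable interpolations: from exact CFTs to non-Abelian T-duals}, Nuclear Phys. B 880 (2014).

\bibitem[Str19]{Str} J.~Streets, {\em Classification of solitons for pluriclosed flow on complex surfaces}, Math. Ann. 375 (2019).

\bibitem[ZZ26]{ZZ} J.~Zhang and K.~Zhou, {\em On compact steady pluriclosed soliton surfaces}, arXiv:2608.30638.

\end{thebibliography}

\end{document}
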